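\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\err}{err}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rms}[1]{\|#1\|_{*}}
\newcommand{\Degrees}{\textsc{Degrees}}
\newcommand{\Predict}{\textsc{Predict}}
\newcommand{\Walk}{\textsc{Walk}}

\title{Broadcast Congested Clique Algorithms and Lower Bounds\\ for $2$-Ruling Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an $O(\log\log \Delta)$-round randomized algorithm for $2$-ruling sets in the Broadcast Congested Clique, in which every vertex broadcasts $\poly(\log n)$ bits per round. Here $\Delta$ is the maximum degree, and a $2$-ruling set is an independent set that comes within two hops of every vertex. We also prove that $\Omega(\sqrt{\log\log n})$ rounds are necessary, so the round complexity of the problem is $(\log\log n)^{\Theta(1)}$. Previously, the problem was known to take $O(1)$ rounds in the unicast Congested Clique [Cambus et al., DISC'23]. With broadcast, the known methods need about $\sqrt{\log n}$ rounds, and the $\Omega(\log\log n)$ lower bound for maximal independent sets [Assadi et al., FOCS'22] does not apply to $2$-ruling sets.
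\end{abstract}

\section{Introduction}

All-to-all communication makes symmetry breaking much faster. A maximal independent set (MIS) needs $\Omega(\log n/\log\log n)$ rounds if vertices talk only to their neighbors~\cite{KS26}, while $O(\log\log n)$ rounds suffice in the Congested Clique~\cite{GGK18}. Speedups of this kind come from collecting a sampled subgraph on one machine and running many steps of a slower algorithm there. This requires the few sampled vertices to send long messages. In this paper, we ask what is possible when \emph{every} vertex is limited to a short message, and we answer the question for $2$-ruling sets up to a quadratic gap. We begin with the model and the known bounds, and then describe our results and methods.

\subsection{Broadcast Congested Clique Model}

The input is a simple graph $G=(V,E)$ with $V=[n]$. Each vertex is a player who knows $n$, its own identifier, and the identifiers of its neighbors. In each round, all vertices simultaneously write a $b$-bit message on a blackboard that everybody reads. The parameter $b$ is the \emph{bandwidth}. The vertices share public random bits, and local computation is unrestricted. The output is a function of the final blackboard and the public random bits.

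This model is also known as multi-round \emph{distributed sketching}, and as the \emph{shared blackboard} model with vertex-partitioned inputs~\cite{AGM12,BMN11,DKO14,AKZ22}. As is usual in graph sketching, we are interested in bandwidth $\poly(\log n)$. In the \emph{unicast} Congested Clique, by contrast, a vertex may send a different message to each other vertex, and so it can ship its entire neighborhood in one round.

\subsection{State of the art for the ruling set problem}

A $\beta$-ruling set is an independent set $I$ such that every vertex is within distance $\beta$ of $I$. A $1$-ruling set is an MIS, and the $2$-ruling set is its closest relaxation in this family. The classical $O(\log n)$-round MIS algorithms~\cite{Luby86,ABI86} use only short broadcasts. For $2$-ruling sets, one can first sparsify the graph~\cite{KP12,BKP14} and then compute an MIS of a low-degree subgraph~\cite{Gha16}. This takes $\tilde O(\sqrt{\log n})$ rounds, also in the Broadcast Congested Clique. To our knowledge, no polynomially better bound was known there for general graphs. Much faster algorithms exist for graphs of low arboricity~\cite{BLMU26}.

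In the unicast Congested Clique, a sequence of improvements~\cite{BHP12,HPS14} ended with the $O(1)$-round $2$-ruling set algorithm of Cambus, Kuhn, Pai, and Uitto~\cite{CKPU23}. It also takes $O(1)$ rounds in linear-memory MPC, where it has been derandomized~\cite{GP24}, and $O(1)$ passes in semi-streaming. The algorithm collects subgraphs with $O(n)$ edges in total, but a single vertex may have to report polynomially many of them.

For broadcast, Assadi, Kol, and Zhang~\cite{AKZ22}, building on \cite{ANRW15,AKO20}, proved that MIS needs $\Omega(\log\log n)$ rounds. We know of no superconstant lower bound for $2$-ruling sets. Thus the complexity of the problem could have been anywhere between a constant and about $\sqrt{\log n}$.

\subsection{Our Contribution}

Our first result improves the upper bound exponentially.

\begin{theorem}\label{thm:upper}
There is a randomized Broadcast Congested Clique algorithm with bandwidth $O(\log^6 n)$ that, with high probability, computes a $2$-ruling set in $O(\log\log\Delta)$ rounds. Here $\Delta\ge 4$ bounds the maximum degree.
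\end{theorem}

Our second result shows that a constant number of rounds is impossible. This separates broadcast from unicast.

\begin{theorem}\label{thm:lower}
There is a constant $C$ with the following property. If an algorithm with $r\ge1$ rounds outputs a $2$-ruling set with probability more than $1/8$ on every $n$-vertex graph, then its bandwidth is at least $n^{2^{-Cr^2}}/(C^r\log n)$. In particular, bandwidth $\poly(\log n)$ requires $\Omega(\sqrt{\log\log n})$ rounds.
\end{theorem}

The round complexity is therefore polynomial in $\log\log n$. We do not determine the exponent, which lies between $1/2$ and $1$.

\subsection{Method Overview}

\paragraph{The algorithm.}
We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. The baseline is the sparsification process of \cite{KP12,BKP14}. In step $t$, the active vertices are sampled at rate about $2^t\log n/\Delta$, and those with at least $\Delta/2^t$ active neighbors become inactive. The samples dominate the inactive vertices and induce a sparse graph. As in round compression~\cite{CLM18,GGK18}, we want to run $\Omega(\log\Delta)$ steps at once by following only a random vertex set $S$. But $G[S]$ has degree $\Delta^{\Omega(1)}$, and only the vertices of $S$ know its edges. It cannot be written on the blackboard.

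The edges between $S$ and the rest of the graph are easier to obtain, because their many endpoints outside $S$ can report them. If every vertex reports a few neighbors in $S$, we learn polynomially many neighbors of each vertex of $S$. With $A$ denoting the normalized adjacency matrix, such reports give accurate estimates of $A^2f$ and $A^3f$ for a vector $f$ known on $S$. The process, however, needs $Af$. We obtain it by ridge regression: we find a vector $z$ supported on $S$ with $A^2z\approx Af$. The kernel of this regression is estimated from a few entries per row of $A$, much as in one-sided matrix completion~\cite{CLV23}.

Regression controls only the Euclidean norm of the error. The badly estimated vertices are few, but they may form a dense subgraph, and then the degree does not drop. We locate the dense part of the exceptional set using $A^2$, and the vertices heavily attached to it using $A^3$. We then repeat the estimate on this much smaller set. After $O(\log n)$ repetitions, all done without further communication, the remaining errors are confined to an edge set of low arboricity. Such errors do no harm.

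\paragraph{The lower bound.}
We prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The round elimination arguments of \cite{ANRW15,AKZ22} hide the edges of a hard instance among many decoy edges. For $2$-ruling sets, decoys help the algorithm: selecting a decoy neighbor of $v$, or any neighbor of that decoy, already covers $v$. We therefore group the decoys into classes and connect the classes according to a hard MIS instance. A fast algorithm leaves some class undominated with constant probability. Within that class the decoys are useless, and the hidden instances have to be solved with one round fewer.

\section{Preliminaries}

We assume that $n$ is large, and we set $L=\lceil c\log_2 n\rceil$ for a large constant $c$. ``With high probability'' means with probability $1-n^{-\Omega(c)}$. An object is \emph{public} if it is determined by the blackboard and the public random bits. We write $N[T]$ for the set $T$ together with its neighbors, and $\one_T$ for the indicator vector of $T$. The Euclidean norm and the operator norm are both denoted by $\|\cdot\|$, and total variation distance by $\TV$.

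\begin{theorem}[Chernoff bound]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,a]$, and let $\E X\le\mu$. With probability at least $1-2e^{-L/3}$, we have $X\le2\max(\mu,aL)$. If $\mu\ge aL$, then with the same probability $|X-\E X|\le\sqrt{a\mu L}$.
\end{theorem}

\begin{definition}[Thin edge set]
A set of edges, or a graph, is \emph{$t$-thin} if its edges can be oriented so that all out-degrees are at most $t$.
\end{definition}

The union of a $t$-thin set and a $t'$-thin set is $(t+t')$-thin. If we keep each vertex of a $t$-thin graph independently with probability at most $q$, the induced subgraph is $2\max(qt,L)$-thin with high probability.

\begin{lemma}[\cite{BMN11,MT16}]\label{lem:reconstruct}
For a known integer $t\ge1$, a $t$-thin graph can be made public in one round with bandwidth $O(t\log n)$.
\end{lemma}
\begin{proof}
Each vertex writes its degree and the first $2t$ power sums of its neighbors' identifiers, modulo a prime in $(n,2n]$. By Newton's identities, this determines the neighborhood of any vertex of degree at most $2t$. Every subgraph has such a vertex. We decode one, subtract it from the messages of its neighbors, and repeat.
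\end{proof}

\section{$2$-Ruling Sets in $O(\log\log\Delta)$ Rounds}\label{sec:upper}

This section proves the following stronger form of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:dominating}
In $O(\log\log\Delta)$ rounds with bandwidth $O(\log^6n)$, one can compute with high probability a dominating set $T^\star$ such that $G[T^\star]$ is public and $O(\log^3 n)$-thin.
\end{theorem}

Any MIS of $G[T^\star]$ is a $2$-ruling set of $G$, and computing one takes no communication.

\subsection{Outline}

The algorithm works in phases, each of which lowers the maximum degree polynomially.

\begin{lemma}\label{lem:phase}
Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is public and $\log^{1000}n\le\Delta\le n$. In $O(1)$ rounds with bandwidth $O(\log^6n)$, one can make public a set $T$ and the set $N[T]$ such that, with high probability, $G[T]$ is $O(L^3)$-thin and $G-N[T]$ has maximum degree at most $\Delta^{0.99}$.
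\end{lemma}

Section~\ref{sec:report} describes the first round of a phase and states the degree estimates that it provides. Section~\ref{sec:process} derives Lemma~\ref{lem:phase} from these estimates, and Section~\ref{sec:together} derives Theorem~\ref{thm:dominating}. The estimates themselves are constructed in Sections~\ref{sec:degrees} to~\ref{sec:predict}.

Within a phase, $A$ is the adjacency matrix divided by $\Delta$. It is symmetric and nonnegative, its row sums are at most $1$, and hence $\|A\|\le1$. We set
\[
\rho=\Delta^{1/3},\qquad \tau=\rho^{-1/24}=\Delta^{-1/72}.
\]
Note that $1/\tau\ge\log^{13}n$.

\subsection{The Report Round}\label{sec:report}

An \emph{arc} is an ordered pair of adjacent vertices.

\begin{definition}[Samples]
For $k\in\{0,1,2\}$, an \emph{arc sample of order $k$} contains each arc independently with probability $\rho^k/\Delta$. We identify it with the matrix $H$ that equals $\rho^{-k}$ on the sampled arcs and $0$ elsewhere.

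For $k\in\{1,2\}$, a \emph{vertex sample $S$ of order $k$} contains each vertex independently with probability $\rho^{-k}$. We write $D_S=\rho^k\,\mathrm{diag}(\one_S)$.
\end{definition}

Thus $\E H=A$ and $\E D_S=I$. Using public randomness, we draw $O(L^2)$ independent samples of each kind and order. In the \emph{report round}, every vertex $v$ writes
\begin{enumerate}
\item for each arc sample of order $k\ge1$ and each vertex sample $S$ of order at least $k$, the sampled arcs between $v$ and $S$, in both directions;
\item its outgoing arcs in each arc sample of order $0$;
\item its number of neighbors in each vertex sample.
\end{enumerate}
There are $O(L^4)$ lists, each of expected length at most $2$. With high probability all of them have length $O(L)$, so bandwidth $O(\log^6n)$ suffices. We analyze the algorithm as if the lists were always written in full, and count an overlong list as a failure.

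After this round, if $u$ lies in a vertex sample of order $k$, then all arcs at $u$ in all arc samples of order at most $k$ are public.

\begin{definition}[Visible, testable]
A vector $x\in\mathbb R^V$ is \emph{visible} if each $x(u)$ is determined by public information and the outgoing arcs of $u$ in the arc samples of order $1$. It is \emph{testable} if $x(u)$ is public whenever $u$ lies in a vertex sample of order $2$. A vertex set is visible or testable if its indicator vector is.
\end{definition}

If $x$ is visible, then every vertex $u$ knows $x(u)$, and $x$ is public on all vertex samples. In particular, $x$ is testable. If $g$ is a public vector and $H$ has order $1$, then $Hg$ is visible. Coordinatewise functions of visible vectors are visible.

The subroutines below use no communication beyond the report round. \emph{Each call is given its own samples, and its output is a function of $G$, its input, and these samples.} Hence, once we condition on the earlier calls, the input of a call is fixed and its samples have their original distribution. All probabilities concerning a call are meant under this conditioning.

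\begin{lemma}[Degree estimates]\label{lem:degrees}
There is a subroutine $\Degrees(Y)$ that takes a visible set $Y$, uses $O(L)$ samples, and returns a visible vector $d$. With high probability, there exist a vertex set $X$ and a $4L\tau\Delta$-thin edge set $F$, containing all edges incident to $X$, such that every vertex $u\notin X$
\begin{enumerate}
\item has at least $(d(u)-2\tau)\Delta$ neighbors in $Y$, and
\item has at most $(d(u)+2\tau)\Delta$ neighbors in $Y$ in the graph $G-F$.
\end{enumerate}
\end{lemma}

The sets $X$ and $F$ appear only in the analysis. The proof is postponed to Section~\ref{sec:degrees}.

\subsection{Approximate Process}\label{sec:process}

Algorithm~\ref{alg:phase} runs the sparsification process with estimated degrees. Its last sampling step turns a thin graph into one of small maximum degree.

\begin{algorithm}[h]
Perform the report round. Set $Y_0=V$, $\ell=\lfloor\log_2(1/(4\tau))\rfloor$ and $\theta=16L^2\tau\Delta$.\;
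\For{$t=1,\dots,\ell$}{
 $d_t=\Degrees(Y_{t-1})$\;
 $Y_t=\{u\in Y_{t-1}: d_t(u)<2^{-t}\}$\;
}
For each $t\in[\ell]$, put each vertex of $Y_{t-1}$ into $T_t$ independently with probability $2^{t+1}L/\Delta$.\;
Announce $T'=T_1\cup\dots\cup T_\ell$.\;
Put each vertex outside $N[T']$ into $T''$ independently with probability $L/\theta$.\;
Announce $T=T'\cup T''$, and then announce $N[T]$.\;
\caption{One phase}\label{alg:phase}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
All sets $Y_t$ are visible, so each vertex knows which of them it belongs to. Each announcement therefore takes one bit per vertex, and the phase has four rounds. Since $\ell\le L$, it uses $O(L^2)$ samples.

Suppose that all $\ell$ calls satisfy Lemma~\ref{lem:degrees}. Let $X$ and $F$ be the unions of their exceptional sets. Then $F$ is $4L^2\tau\Delta$-thin. We fix the sets $Y_t$, $X$ and $F$, which do not depend on the coins used for the sets $T_t$. Because $2^{-t}\ge4\tau$, the following holds for all $t\in[\ell]$.
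\begin{itemize}
\item[(a)] A vertex of $Y_{t-1}\setminus(Y_t\cup X)$ has at least $2^{-t-1}\Delta$ neighbors in $Y_{t-1}$.
\item[(b)] In $G-F$, a vertex of $Y_t$ has at most $1.5\cdot2^{-t}\Delta$ neighbors in $Y_{t-1}$.
\end{itemize}
Statement (b) also covers the vertices of $X$, since they are isolated in $G-F$.

We first show that $G[T']$ is thin. Vertices join $T'$ independently, each with probability at most $2^{\ell+2}L/\Delta\le L/(\tau\Delta)$. So the edges of $F$ inside $T'$ are $O(L^3)$-thin with high probability. For the other edges, consider $s\in[\ell]$ and $u\in Y_{s-1}$. In $G-F$, the vertex $u$ has at most $3\cdot2^{-s}\Delta$ neighbors in $Y_{s-1}$. This is trivial for $s=1$, and otherwise it follows from (b) with $t=s-1$. With high probability, at most $12L$ of these neighbors lie in $T_s$. Give each $u\in T'$ an index $s(u)$ with $u\in T_{s(u)}$, and orient each edge toward the endpoint of smaller index, breaking ties arbitrarily. Since $u\in Y_{s-1}$ for all $s\le s(u)$, the out-degrees are at most $12L\ell$.

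Next consider $G'=G-N[T']$. By (a), a vertex of $Y_{t-1}\setminus(Y_t\cup X)$ has a neighbor in $T_t$ with probability at least $1-e^{-L}$. So, with high probability, all vertices of $G'$ lie in $X\cup Y_\ell$. An edge of $G'$ outside $F$ then has both endpoints in $Y_\ell$. By (b) and $2^{-\ell}<8\tau$, each vertex has at most $12\tau\Delta$ such edges. Hence $G'$ is $\theta$-thin.

It follows that $G[T'']$ is $2L$-thin with high probability. There are no edges between $T'$ and $T''$, so $G[T]$ is $O(L^3)$-thin. Finally, a vertex of degree at least $\theta$ in $G'$ has a neighbor in $T''$ with probability at least $1-e^{-L}$. Thus $G-N[T]$ has maximum degree at most $\theta=16L^2\Delta^{71/72}\le\Delta^{0.99}$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:dominating}]
The vertices first announce their degrees. As long as the current degree bound is at least $\log^{1000}n$, we apply Lemma~\ref{lem:phase}, add $T$ to $T^\star$, and delete $N[T]$ from the graph. This happens $O(\log\log\Delta)$ times.

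Afterwards, while the current degree bound $\Delta'$ exceeds $L^2$, we choose $T$ by sampling at rate $L^2/\Delta'$. Again we add $T$ to $T^\star$ and delete $N[T]$. With high probability, $G[T]$ has degree $O(L^2)$, and the degree bound drops to $\Delta'/L$. After $O(1)$ such steps the degree is at most $L^2$, and we add all remaining vertices to $T^\star$.

The set $T^\star$ is dominating. Sets added in different steps have no edges between them, so $G[T^\star]$ is $O(L^3)$-thin. Lemma~\ref{lem:reconstruct} makes it public in one more round.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:degrees}}\label{sec:degrees}

We use two subroutines, each of which needs $O(1)$ samples and is analyzed below. The first applies $A^2$ or $A^3$ and is accurate at every vertex. The second applies $A$, is accurate at most vertices, and marks its exceptions.

\begin{lemma}\label{lem:walk}
For $j\in\{2,3\}$ there is a subroutine $\Walk_j(P)$ that takes a testable set $P$ and returns a visible vector $w$. With high probability, $\|w-A^j\one_P\|_\infty\le\tau^3/4$. If $P=\emptyset$, then $w=0$.
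\end{lemma}

\begin{lemma}\label{lem:predict}
There is a subroutine $\Predict(Q)$ that takes a visible set $Q$ and returns a visible vector $p$ and a testable set $Z$ with $\E|Z|=O(\tau^6)\,|Q|$. With high probability, $|p(u)-(A\one_Q)(u)|\le2\tau$ for all $u\notin Z$.
\end{lemma}

Algorithm~\ref{alg:degrees} combines the two. The vertices of $U_j$ ask for a new estimate in iteration $j$, and that estimate counts only their neighbors in $Q_j$.

\begin{algorithm}[h]
$U_0=V$ and $Q_0=Y$\;
\For{$j=0,\dots,L-1$}{
 $(p_j,Z_j)=\Predict(Q_j)$\;
 $U_{j+1}=\{u\in V:\Walk_2(Z_j)(u)\ge\tau^2/2\}$\;
 $Q_{j+1}=\{u\in Y:\Walk_3(U_{j+1})(u)\ge\tau^3/2\}$\;
}
For each $u$, let $j(u)$ be the least $j$ with $u\notin U_{j+1}$, or $0$ if there is none.\;
\Return{the vector $d$ with $d(u)=p_{j(u)}(u)$}
\caption{$\Degrees(Y)$}\label{alg:degrees}
\end{algorithm}

The next lemma explains the choice of the powers $2$ and $3$.

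\begin{lemma}\label{lem:thin}
Let $P,Q\subseteq V$. Suppose that $A^2\one_P<\tau^2$ at every vertex of $P$, or that $A^3\one_P<\tau^3$ at every vertex of $Q$. Then the edges with one endpoint in $P$ and the other in $Q$ form a $2\tau\Delta$-thin set.
\end{lemma}
\begin{proof}
Consider the bipartite graph that $G$ defines between a copy of $P$ and a copy of $Q$. Suppose it has a nonempty subgraph of minimum degree at least $\tau\Delta$, with sides $P'$ and $Q'$. Then $A\one_{P'}\ge\tau\one_{Q'}$ and $A\one_{Q'}\ge\tau\one_{P'}$. Hence $A^2\one_P\ge\tau^2\one_{P'}$ and $A^3\one_P\ge\tau^3\one_{Q'}$, which contradicts the assumption.

We can therefore repeatedly remove a vertex of degree less than $\tau\Delta$ from the bipartite graph, orienting its edges outward. Each vertex of $G$ has at most two copies, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
By induction, all sets $U_j$ and $Q_j$ are visible. So every call has a valid input, and $d$ is visible.

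We first show that the sets $Q_j$ shrink. Suppose that both calls to $\Walk$ in iteration $j$ are accurate. Then $A^2\one_{Z_j}\ge\tau^2/4$ on $U_{j+1}$, and $A^3\one_{U_{j+1}}\ge\tau^3/4$ on $Q_{j+1}$. The column sums of $A$ are at most $1$, so
\[
|Q_{j+1}|\le4\tau^{-3}|U_{j+1}|\le16\tau^{-5}|Z_j|.
\]
If $Q_j\ne\emptyset$, then the conditional expectation of $|Q_{j+1}|$ is at most $O(\tau)|Q_j|+n^{1-\Omega(c)}\le|Q_j|/2$. If $Q_j=\emptyset$, then $Z_j$, $U_{j+1}$ and $Q_{j+1}$ are empty. Thus $\E|Q_{L-1}|\le n2^{1-L}$. With high probability $Q_{L-1}$ is empty, and so is $U_L$.

Assume this, and assume that all calls are accurate. Every vertex $u$ then lies in $U_{j(u)}\setminus U_{j(u)+1}$. Let $X=\bigcup_j(Z_j\setminus U_{j+1})$. Let $F$ consist of all edges incident to $X$ and, for each $j\ge1$, all edges between $U_j$ and $Y\setminus Q_j$.

On $Z_j\setminus U_{j+1}$ we have $A^2\one_{Z_j}<\tau^2$, so Lemma~\ref{lem:thin} applies to the pair $(Z_j\setminus U_{j+1},V)$. On $Y\setminus Q_j$ we have $A^3\one_{U_j}<\tau^3$, so it also applies to the pair $(U_j,Y\setminus Q_j)$. Hence $F$ is $4L\tau\Delta$-thin.

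Finally, let $u\notin X$ and $j=j(u)$. Since $u\notin U_{j+1}$, we have $u\notin Z_j$. So the number of neighbors of $u$ in $Q_j$ is within $2\tau\Delta$ of $d(u)\Delta$. The first claim follows from $Q_j\subseteq Y$. The second follows because $u\in U_j$, and so all edges from $u$ to $Y\setminus Q_j$ lie in $F$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walk}}

\begin{proof}
Take a vertex sample $S$ of order $2$, and arc samples $H_0,H_1,H_2$ of orders $0,1,2$. Set
\[
g_1=H_2D_S\one_P,\qquad g_2=H_0g_1,\qquad w=H_1g_{j-1}.
\]
The set $P\cap S$, the arcs of $H_2$ at $S$, and the matrix $H_0$ are public. So $g_1$ and $g_2$ are public, and $w$ is visible. Clearly $w=0$ if $P=\emptyset$.

The entry $g_1(v)$ counts the sampled arcs from $v$ into $P\cap S$, and its mean is at most $1$. The out-degrees of $H_0$ also have mean at most $1$. With high probability, therefore, $\|g_1\|_\infty\le2L$ and $\|g_2\|_\infty\le4L^2$.

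Reveal $S,H_2,H_0,H_1$ in this order. In each row of the table below, a coordinate of the vector on the left is a sum of independent terms in $[0,a]$, with conditional mean at most $\mu$. The bounds in a row assume the high-probability estimates for the samples revealed earlier.
\[
\begin{array}{l|l|l|l}
\text{vector}&\text{conditional mean}&a&\mu\\\hline
AD_S\one_P&A\one_P&1/\rho&1\\
Ag_1&A^2D_S\one_P&1/\Delta&2\\
Ag_2&A^2g_1&2L/\Delta&2L\\
w&Ag_{j-1}&4L^2/\rho&4L^2
\end{array}
\]
By Theorem~\ref{thm:chernoff}, each vector is coordinatewise within $4L^{5/2}/\sqrt\rho\le\tau^4$ of its conditional mean. Multiplication by $A$ does not increase $\|\cdot\|_\infty$. Chaining the rows gives $\|w-A^j\one_P\|_\infty\le4\tau^4\le\tau^3/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:predict}}\label{sec:predict}

Let $f=\one_Q$ and $\lambda=\rho^{-1/3}$. We use vertex samples $S'$ of order $1$ and $S$ of order $2$, arc samples $H_a,H_b,H_c,H_d$ of order $2$, and an arc sample $H_e$ of order $1$. Let $R=D_S^{1/2}$. We call $S$ \emph{balanced} if every vertex has at most $2\Delta/\rho^2$ neighbors in $S$. This event is public. Since $\Delta/\rho^2=\rho\ge L$, it holds with high probability.

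\begin{algorithm}[h]
$y=H_aD_{S'}f$\;
$\tilde K=\frac12R\,(H_b^\top H_c+H_c^\top H_b)\,R$\;
$\alpha=(\tilde K+\ii\lambda I)^{-1}Ry$\;
$g=H_dR\alpha$\;
$p=\mathrm{Re}(H_e\,g)$ if $S$ is balanced, and $p=0$ otherwise\;
\Return{$p$ and $Z=\{u:|p(u)-y(u)|>\tau\}$}
\caption{$\Predict(Q)$}\label{alg:predict}
\end{algorithm}

The ridge parameter $\ii\lambda$ is imaginary. As a result, $\|(W+\ii\lambda I)^{-1}\|\le1/\lambda$ for \emph{every} real symmetric matrix $W$, and second moments suffice for the analysis.

\paragraph{Implementation.}
The vector $f$ is public on $S'$, and the arcs of $H_a$ are public at every vertex sample of order $2$. So $y$ is testable, and $Ry$ is public. The matrices $H_bR$, $H_cR$ and $H_dR$ are public, and hence so are $\tilde K$, $\alpha$ and $g$. Thus $p$ is visible and $Z$ is testable.

\paragraph{Accuracy outside $Z$.}
Each $y(u)$ is a sum of independent terms in $[0,1/\rho]$, with mean $(Af)(u)\le1$. With high probability, $\|y-Af\|_\infty\le\sqrt{L/\rho}\le\tau$. This gives $|p-Af|\le2\tau$ outside $Z$. It remains to bound $\E|Z|$.

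\paragraph{Second moments.}
Let $x$ be a fixed complex vector and $W$ a fixed matrix, and let $e_v$ denote a standard basis vector. The entries of an arc sample $H$ of order $k$ are independent, with variance at most $1/(\rho^k\Delta)$. Therefore
\begin{equation}\label{eq:arc}
\E\|W(H-A)x\|^2\le\frac1{\rho^k\Delta}\sum_{\text{arcs }(v,u)}\|We_v\|^2|x(u)|^2\le\frac{\max_v\|We_v\|^2}{\rho^k}\,\|x\|^2.
\end{equation}
The same holds for $H^\top$, which has the same distribution. Since $\|Ae_v\|^2\le1/\Delta$, a vertex sample $S''$ of order $k$ satisfies
\begin{equation}\label{eq:vertex}
\E\|A(D_{S''}-I)x\|^2\le\frac{\rho^k}{\Delta}\|x\|^2.
\end{equation}
Write $y-Af=(H_a-A)D_{S'}f+A(D_{S'}-I)f$, and note that $\E\|D_{S'}f\|^2=\rho\|f\|^2$. Since $S$ is independent of $y$ and $\E R^2=I$, these bounds give
\begin{equation}\label{eq:labels}
\E\|R(y-Af)\|^2=\E\|y-Af\|^2=O(1/\rho)\,\|f\|^2.
\end{equation}

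Now fix a balanced $S$. The symmetric nonnegative matrix $AD_SA$ has row sums at most $2$, so $\|AR\|^2\le2$. Also $\|RAe_v\|^2\le2/\Delta$ and $\|Rx\|\le\rho\|x\|$. For $H$ of order $2$, inequality \eqref{eq:arc} then yields
\begin{equation}\label{eq:three}
\E\|HRx\|^2\le3\|x\|^2,\qquad
\E\|R(H^\top-A)x\|^2\le\frac{2\|x\|^2}{\rho^2},\qquad
\E\|RA(H-A)Rx\|^2\le\frac{2\|x\|^2}{\Delta}.
\end{equation}
The middle bound uses the first inequality of \eqref{eq:arc} together with balancedness. Let $K=RA^2R$. We have
\[
RH_b^\top H_cR-K=R(H_b^\top-A)H_cR+RA(H_c-A)R,
\]
and the same identity holds with $b$ and $c$ exchanged. So \eqref{eq:three} implies
\begin{equation}\label{eq:kernel}
\E\|(\tilde K-K)x\|^2=O(1/\rho^2)\,\|x\|^2.
\end{equation}

For a random vector $\xi$, let $\rms{\xi}=\big(\E[\|\xi\|^2\cdot\one\{S\text{ is balanced}\}]\big)^{1/2}$. This quantity obeys the triangle inequality. We compare $\alpha$ with
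\[
\alpha^\star=(K+\ii\lambda I)^{-1}RAf,
\]
which depends on $S$ only and satisfies $\rms{\alpha^\star}\le\|f\|/\lambda$. We bound the three terms of
\begin{equation}\label{eq:split}
H_eg-Af=A^2R(\alpha-\alpha^\star)+(H_eg-A^2R\alpha)+(A^2R\alpha^\star-Af).
\end{equation}

\paragraph{Effect of the noise in $y$ and $\tilde K$.}
From the definitions,
\[
\alpha-\alpha^\star=(\tilde K+\ii\lambda I)^{-1}\big(R(y-Af)-(\tilde K-K)\alpha^\star\big).
\]
By \eqref{eq:labels}, and by \eqref{eq:kernel} with $x=\alpha^\star$,
\[
\rms{\alpha-\alpha^\star}=O\Big(\frac1{\lambda\sqrt\rho}+\frac1{\lambda^2\rho}\Big)\|f\|=O(\rho^{-1/6})\|f\|.
\]
As $\|A^2R\|\le\sqrt2$ for balanced $S$, the first term of \eqref{eq:split} obeys the same bound. We also get $\rms{\alpha}=O(\|f\|/\lambda)$.

\paragraph{Effect of the last two samples.}
The second term equals $(H_e-A)g+A(H_d-A)R\alpha$. The samples $H_d$ and $H_e$ are independent of $S$ and $\alpha$. By \eqref{eq:arc} and \eqref{eq:three},
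\[
\rms{H_eg-A^2R\alpha}\le\Big(\sqrt{3/\rho}+\sqrt{1/\Delta}\Big)\rms{\alpha}=O(\rho^{-1/6})\|f\|.
\]

\paragraph{Effect of the ridge and of $S$.}
Let $B=RA$, so that $K=BB^\top$, and let $\Gamma=B^\top B=AD_SA$. Then
\[
AR\alpha^\star=B^\top(BB^\top+\ii\lambda I)^{-1}Bf=f-\ii\lambda(\Gamma+\ii\lambda I)^{-1}f.
\]
So the third term equals $-\ii\lambda A(\Gamma+\ii\lambda I)^{-1}f$. Consider the deterministic vector $h=(A^2+\ii\lambda I)^{-1}f$. Since $|x|/\sqrt{x^4+\lambda^2}\le1/\sqrt\lambda$ for all real $x$, we have $\|Ah\|\le\|f\|/\sqrt\lambda$. Moreover,
\[
(\Gamma+\ii\lambda I)^{-1}f=h-(\Gamma+\ii\lambda I)^{-1}A(D_S-I)Ah.
\]
Using \eqref{eq:vertex} with $\rho^2/\Delta=1/\rho$, we obtain
\[
\rms{A^2R\alpha^\star-Af}\le\lambda\|Ah\|+\rms{A(D_S-I)Ah}\le\Big(\sqrt\lambda+\frac1{\sqrt{\lambda\rho}}\Big)\|f\|=O(\rho^{-1/6})\|f\|.
\]

\paragraph{The size of $Z$.}
Taking real parts does not increase the norm, so $\rms{p-Af}=O(\rho^{-1/6})\|f\|$. Unbalanced samples contribute at most $n^{-\Omega(c)}\|f\|^2$ to $\E\|p-Af\|^2$. Together with \eqref{eq:labels}, this gives $\E\|p-y\|^2=O(\rho^{-1/3})\|f\|^2=O(\tau^8)|Q|$. Each vertex of $Z$ contributes more than $\tau^2$ to $\|p-y\|^2$. Hence $\E|Z|=O(\tau^6)|Q|$. \qed

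\section{An $\Omega(\sqrt{\log\log n})$ Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Call a distribution on graphs with a fixed vertex set \emph{$(r,b)$-hard} if every $r$-round algorithm with bandwidth $b$ outputs a $2$-ruling set with probability at most $1/8$. By averaging, it makes no difference whether the algorithm is deterministic or randomized. The main step gains one round.

\begin{lemma}\label{lem:step}
There is an integer constant $C_1$ with the following property. Let $r\ge1$, and let $\cD$ be an $(r-1,3b)$-hard distribution on $N$ vertices, where $b\ge\max(C_1,20^{r+1},\log_2(8N))$. Then there is an $(r,b)$-hard distribution on at most $(bN)^{C_1 20^r}$ vertices.
\end{lemma}

Section~\ref{sec:lb-prelim} collects three tools, and Section~\ref{sec:construction} describes the new distribution. Section~\ref{sec:elimination} shows that the copies of $\cD$ inside it cannot be solved directly. Section~\ref{sec:lb-proof} completes the proof by a reduction from MIS.

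\subsection{Preliminaries}\label{sec:lb-prelim}

We use the MIS lower bound as a black box.

\begin{theorem}[{\cite[Result 1]{AKZ22}}]\label{thm:akz}
There are absolute constants $c_0,\delta_0>0$ such that every $r$-round public-coin algorithm that computes an MIS with error probability at most $\delta_0$ on all $m$-vertex graphs has bandwidth at least $c_0\,m^{1/20^{r+1}}$.
\end{theorem}

The other two tools are standard. For the first, suppose that the players are split into \emph{teams}. Different teams have independent inputs, and each team has its own task, which depends on its input only. Fix the first-round message function of every player. The \emph{value} of a team is its best success probability when it plays alone, with this first round followed by $r-1$ arbitrary rounds of bandwidth $b$.

\begin{lemma}\label{lem:product}
In a joint $r$-round algorithm with bandwidth $b$ and the given first round, the probability that all teams succeed is at most the product of their values.
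\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic. Let $v_{g,j}(\nu)$ be the best success probability of team $g$ alone, with $j$ arbitrary rounds and input distribution $\nu$. We show by induction that $j$ joint rounds on $\prod_g\nu_g$ succeed with probability at most $\prod_gv_{g,j}(\nu_g)$.

For $j=0$ the output is fixed, and the claim follows from independence. For $j\ge1$, let $\sigma_g$ be the first-round messages of team $g$. The $\sigma_g$ are independent, and the inputs remain independent given them. By induction, the success probability is at most
\[
\E\prod_gv_{g,j-1}(\nu_g\mid\sigma_g)=\prod_g\E\,v_{g,j-1}(\nu_g\mid\sigma_g)\le\prod_gv_{g,j}(\nu_g).
\]
For $j=r$, the middle expression is the product of the values.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $\Omega$ be a set of size $t+1$, and let $\phi$ map subsets of $\Omega$ to $\{0,1\}^b$. For $x\in\Omega$, let $\epsilon_x$ be the total variation distance between $\phi(W)$ and $\phi(W\cup\{x\})$, where $W$ is a uniformly random subset of $\Omega\setminus\{x\}$. Then the average of $\epsilon_x$ over $x\in\Omega$ is at most $\sqrt{2b/t}$.
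\end{lemma}
\begin{proof}
Let $W'$ be a uniformly random subset of $\Omega$. Its membership bits are independent, so their mutual informations with $\phi(W')$ sum to at most $b$ nats. By Pinsker's inequality, the term for $x$ is at least $\epsilon_x^2/2$. The claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{The construction}\label{sec:construction}

Let $\cD,N,r,b$ be as in Lemma~\ref{lem:step}, and set
\[
t=2^{11}bN^4,\qquad s=2^{11}bN^2t^2,\qquad k=rsb+2,\qquad M=kN(t+1)+s.
\]
Since $r\le b$, we have $b^3\le M\le(bN)^{O(1)}$. All random choices below are independent.

\paragraph{(I) Units.}
A \emph{unit} has $N$ \emph{core} vertices, which carry a graph drawn from $\cD$. Each core vertex has $t$ \emph{buffer} vertices of its own, and it is joined to each of them with probability $1/2$.

\paragraph{(II) Blocks.}
A \emph{block} consists of $k$ units and $s$ \emph{mask} vertices. Each buffer is joined to each mask with probability $1/2$. The block has a fixed range of $M$ identifiers, which are assigned to its vertices by a uniformly random bijection $\pi$. Buffers and masks are called \emph{outer} vertices.

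\paragraph{(III) The graph.}
Given a \emph{base graph} $B$ on $m$ vertices, we create $M$ blocks for each vertex of $B$. For each edge $xy$ of $B$, we join every outer vertex of $x$ to every outer vertex of $y$. We call the resulting random graph $G_B$. Complete joins between decoy vertices are also used in \cite{AKO20,AKZ22}.

\medskip
The buffers hide the core edges from the core vertices during the first round. The masks hide from each buffer whether it has a core neighbor. We say that an output $I$ \emph{solves} a unit if the restriction of $I$ to its core is a $2$-ruling set of its core graph.

\subsection{Eliminating the first round}\label{sec:elimination}

\begin{lemma}\label{lem:unsolved}
Fix a base graph $B$, a vertex $x$ of $B$, and a deterministic $r$-round algorithm with bandwidth $b$. On input $G_B$, the probability that the output solves all units of $x$ is at most $2^{-M}$.
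\end{lemma}
\begin{proof}
Condition on all blocks of the base vertices other than $x$. This fixes the neighbors that the outer vertices of $x$ have outside their blocks. We first study a single block of $x$.

\paragraph{The first messages say little.}
Fix $\pi$. For a core vertex $v$ and a set $W$ of other core vertices of its unit, let $\mu_{v,W}$ be the distribution of the first message of $v$ when its core neighborhood is $W$. The randomness is that of the edges from $v$ to its buffers. For a buffer $f$ and $a\in\{0,1\}$, let $\mu_{f,a}$ be the distribution of the first message of $f$ when $a$ indicates whether $f$ is joined to its core vertex. Here the randomness is that of the edges from $f$ to the masks. For a unit $g$, define
\[
\err_g(\pi)=\sum_{\text{core }v}\E_{P\sim\cD}\TV\big(\mu_{v,N_P(v)},\,\mu_{v,\emptyset}\big)+\sum_{\text{buffers }f}\TV(\mu_{f,1},\mu_{f,0}),
\]
where the sums range over the unit and $N_P(v)$ is the neighborhood of $v$ in $P$.

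Now let $\pi$ be random. Fix $v$, $W$ and a further core vertex $w$ of the unit. Condition on the identifiers of all vertices except $w$ and the buffers of $v$. The identifier of $w$ is then uniform among the $t+1$ remaining ones. Lemma~\ref{lem:hide} gives $\E_\pi\TV(\mu_{v,W\cup\{w\}},\mu_{v,W})\le\sqrt{2b/t}$.

For a buffer $f$, condition instead on all identifiers except those of its core vertex and of the masks. In the same way, $\E_\pi\TV(\mu_{f,1},\mu_{f,0})\le\sqrt{2b/s}$. Adding the core neighbors one at a time, we conclude that
\[
\E_\pi\err_g(\pi)\le N^2\sqrt{2b/t}+Nt\sqrt{2b/s}=1/16.
\]

\paragraph{The value of a unit.}
Fix $\pi$ again, and regard the core vertices and buffers of a unit $g$ as a team whose task is to solve $g$. We claim that its value is at most $1/4+\err_g(\pi)$. Take any strategy for the team. We turn it into an $(r-1)$-round algorithm for an input $P\sim\cD$, in which the vertices of $P$ play the core vertices. The following objects are drawn with public randomness:
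\begin{itemize}
\item first messages $\sigma_v\sim\mu_{v,\emptyset}$ and $\sigma_f\sim\mu_{f,0}$, independently for all core vertices $v$ and buffers $f$;
\item for each core vertex, a list of $2^{2b}$ independent uniform subsets of its buffers;
\item for each buffer $f$ and each $a\in\{0,1\}$, a set of mask neighbors, chosen uniformly among those that, together with $a$, make $f$ send $\sigma_f$.
\end{itemize}
Each core vertex $v$ takes as its buffer neighbors the first set in its list that, together with $N_P(v)$, makes it send $\sigma_v$. If a required set does not exist, an arbitrary choice is made.

The strategy is now run from its second round. In that round, each $v$ also writes the position of its chosen set, which takes $2b$ bits. After this, the inputs of all buffers are public. So everybody can compute the messages of the buffers, including those of the second round, before they are needed. The new algorithm has $r-1$ rounds and bandwidth $3b$, and so it succeeds with probability at most $1/8$.

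To compare it with the strategy, make two changes. Draw $\sigma_v$ from $\mu_{v,N_P(v)}$. Then, once the buffer edges are chosen, draw $\sigma_f$ from $\mu_{f,a}$ for the actual value of $a$. This changes the joint distribution by at most $\err_g(\pi)$ in total variation. In the modified experiment, write $q_\sigma=\mu_{v,N_P(v)}(\sigma)$. The list of $v$ contains no suitable set with probability
\[
\sum_{\sigma\in\{0,1\}^b}q_\sigma(1-q_\sigma)^{2^{2b}}\le2^b\cdot2^{-2b}\le\frac1{8N}.
\]
With infinite lists, the modified experiment would produce exactly the true distribution of the team's input and first messages. Hence the strategy succeeds with probability at most $1/8+\err_g(\pi)+1/8$, as claimed.

\paragraph{The value of a block.}
Regard the whole block, with $\pi$ fixed, as a team that has to solve all of its units. By Markov's inequality, with probability at least $3/4$ over $\pi$, the average of $\err_g(\pi)$ over the units is at most $1/4$. For such $\pi$, the values of the units have average at most $1/2$, and so their product is at most $2^{-k}$.

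The masks write $rsb$ bits in total. If we replace their messages by a fixed string, the units become teams with independent inputs, and Lemma~\ref{lem:product} applies. Every real execution agrees with the execution for one such string. So the value of the block is at most $2^{rsb}\cdot2^{-k}=1/4$. Averaged over all $\pi$, the value is at most $1/2$.

\paragraph{All blocks of $x$.}
Fix the bijections of all $M$ blocks of $x$. The inputs of the vertices outside these blocks are now fixed, so their messages are functions of the blackboard. The blocks of $x$ are teams with independent inputs. By Lemma~\ref{lem:product}, they all succeed with probability at most the product of their values. The value of a block depends only on its own bijection, and the bijections are independent. The expectation of the product is therefore at most $2^{-M}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lb-proof}

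\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $m$ be the least integer with $c_0m^{1/20^{r+1}}>M^2b$. By Theorem~\ref{thm:akz} and Yao's minimax principle, there is a distribution of $m$-vertex graphs $B$ on which every $r$-round MIS algorithm with bandwidth $M^2b$ errs with probability at least $\delta_0$. Draw $B$ from this distribution, and consider a deterministic $r$-round algorithm with bandwidth $b$ that outputs a set $I$ on $G_B$.

We obtain an MIS algorithm for $B$ as follows. All blocks are drawn with public randomness. A base vertex then knows the inputs of its $M^2$ vertices, and it simulates them with bandwidth $M^2b$. The output is the set $J$ of base vertices that have an outer vertex in $I$.

Suppose that $I$ is a $2$-ruling set of $G_B$. The complete joins make $J$ independent. Suppose further that $J$ is not maximal, and let $x$ be a base vertex with no element of $J$ in its closed neighborhood. Let $v$ be a core vertex of $x$. Every buffer has at most one core neighbor. So a vertex within distance $2$ of $v$ is either within distance $2$ of $v$ in the core graph, or it is an outer vertex of $x$ or of a neighbor of $x$. No vertex of the second kind lies in $I$. Hence $I$ solves all units of $x$.

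By Lemma~\ref{lem:unsolved} and a union bound, the probability that this happens for some $x$ is at most $m2^{-M}$. We have $\log m=O(20^{r+1}\log M)=O(b\log M)$ and $M\ge b^3$. So $m2^{-M}\le\delta_0/2$ if $C_1$ is large enough. It follows that $I$ fails to be a $2$-ruling set with probability at least $\delta_0/2$.

By Lemma~\ref{lem:product}, the disjoint union of $\lceil6/\delta_0\rceil$ independent copies of this distribution is $(r,b)$-hard. It has $O(mM^2)\le(bN)^{C_120^r}$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider an algorithm with $r$ rounds and bandwidth $b\ge1$. For $0\le j\le r$, set
\[
b_j=3^{r-j}\cdot C_1\,20^{r+1}\,b\,\lceil\log_2(8n)\rceil.
\]
Let $\cD_0$ consist of three disjoint pairs of vertices, each joined by an edge independently with probability $1/2$. A $2$-ruling set contains one vertex of a pair if the edge is present, and both vertices otherwise. So $\cD_0$ is $(0,b_0)$-hard, and it has $N_0=6$ vertices.

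As long as $N_{j-1}\le n$, Lemma~\ref{lem:step} turns $\cD_{j-1}$ into a $(j,b_j)$-hard distribution $\cD_j$ on $N_j$ vertices, where
\[
\log(b_0N_j)\le(C_120^j+1)\log(b_0N_{j-1}).
\]
Thus $N_j\le(C^rb\log n)^{2^{Cr^2}}$ for all $j\le r$, with a suitable constant $C$. Suppose that this bound is at most $n$. Then all $r$ steps are valid, and padding $\cD_r$ with isolated vertices gives an $(r,b)$-hard distribution on $n$ vertices. An algorithm that succeeds with probability more than $1/8$ must therefore satisfy $(C^rb\log n)^{2^{Cr^2}}>n$, which is the stated bound.

For $b=\poly(\log n)$, this inequality reads $2^{Cr^2}\cdot O(r+\log\log n)>\log n$. Hence $r=\Omega(\sqrt{\log\log n})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGM12} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem{ABI86} N.~Alon, L.~Babai, and A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 7(4), 1986.

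\bibitem{ANRW15} N.~Alon, N.~Nisan, R.~Raz, and O.~Weinstein. Welfare maximization with limited interaction. In \emph{FOCS}, 2015.

\bibitem{AKO20} S.~Assadi, G.~Kol, and R.~Oshman. Lower bounds for distributed sketching of maximal matchings and maximal independent sets. In \emph{PODC}, 2020.

\bibitem{AKZ22} S.~Assadi, G.~Kol, and Z.~Zhang. Rounds vs communication tradeoffs for maximal independent sets. In \emph{FOCS}, 2022. arXiv:2209.09049.

\bibitem{BLMU26} M.~Baumecker, R.~Latypov, Y.~Maus, and J.~Uitto. Near-optimal distributed 2-ruling sets on graphs with low arboricity. arXiv:2606.11974, 2026.

\bibitem{BMN11} F.~Becker, M.~Matamala, N.~Nisse, I.~Rapaport, K.~Suchan, and I.~Todinca. Adding a referee to an interconnection network: What can(not) be computed in one round. In \emph{IPDPS}, 2011.

\bibitem{BHP12} A.~Berns, J.~Hegeman, and S.~V. Pemmaraju. Super-fast distributed algorithms for metric facility location. In \emph{ICALP}, 2012.

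\bibitem{BKP14} T.~Bisht, K.~Kothapalli, and S.~V. Pemmaraju. Brief announcement: Super-fast $t$-ruling sets. In \emph{PODC}, 2014.

\bibitem{CKPU23} M.~Cambus, F.~Kuhn, S.~Pai, and J.~Uitto. Time and space optimal massively parallel algorithm for the 2-ruling set problem. In \emph{DISC}, 2023. arXiv:2306.00432.

\bibitem{CLV23} S.~Cao, P.~Liang, and G.~Valiant. One-sided matrix completion from two observations per row. In \emph{ICML}, 2023. arXiv:2306.04049.

\bibitem{CLM18} A.~Czumaj, J.~{\L}\c{a}cki, A.~M\c{a}dry, S.~Mitrovi\'c, K.~Onak, and P.~Sankowski. Round compression for parallel matching algorithms. In \emph{STOC}, 2018.

\bibitem{DKO14} A.~Drucker, F.~Kuhn, and R.~Oshman. On the power of the congested clique model. In \emph{PODC}, 2014.

\bibitem{Gha16} M.~Ghaffari. An improved distributed algorithm for maximal independent set. In \emph{SODA}, 2016.

\bibitem{GGK18} M.~Ghaffari, T.~Gouleakis, C.~Konrad, S.~Mitrovi\'c, and R.~Rubinfeld. Improved massively parallel computation algorithms for MIS, matching, and vertex cover. In \emph{PODC}, 2018.

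\bibitem{GP24} J.~Giliberti and Z.~Parsaeian. Massively parallel ruling set made deterministic. In \emph{DISC}, 2024.

\bibitem{HPS14} J.~W. Hegeman, S.~V. Pemmaraju, and V.~B. Sardeshmukh. Near-constant-time distributed algorithms on a congested clique. In \emph{DISC}, 2014.

\bibitem{KS26} S.~Khoury and A.~Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215, 2026.

\bibitem{KP12} K.~Kothapalli and S.~V. Pemmaraju. Super-fast 3-ruling sets. In \emph{FSTTCS}, 2012.

\bibitem{Luby86} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.}, 15(4), 1986.

\bibitem{MT16} P.~Montealegre and I.~Todinca. Deterministic graph connectivity in the broadcast congested clique. arXiv:1602.04095, 2016.

\end{thebibliography}
\end{document}
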